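\documentclass[11pt]{article}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}\newtheorem{df}[thm]{Definition}
\theoremstyle{definition}\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}\newtheorem{exm}[thm]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\CA}{$C^*$-algebra}

\title{Tracial rank of minimal actions on the product \\
of the Cantor set and a manifold}
\author{Claude}
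\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be the Cantor set and let $A$ be the crossed product of a free
minimal action of a countable amenable group on $X\times\T$.
With no assumption on the cocycle or on the invariant measures, we show
that $A\otimes\JS$ has tracial rank at most one. So does $A$ itself
when, for instance, the group is elementary amenable.
The circle can be replaced by any sphere if the cocycle is of class $C^1$,
but for continuous cocycles the result fails on every even dimensional sphere.
We also show that the closed connected manifolds $F$ for which
all minimal homeomorphisms of $X\times F$ give tracial rank at most one
are exactly the circle and those with first Betti number zero.
\end{abstract}

\section{Introduction}

A free minimal dynamical system gives rise to a simple \CA, and one would
like to read the internal structure of this algebra from the dynamics.
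For a minimal homeomorphism of the Cantor set $X$, Putnam \cite{P} proved
that the crossed product is an $A\T$-algebra.
Lin and Matui \cite{LM1,LM2} went on to the space $X\times\T$, where every
homeomorphism has the form $(x,t)\mapsto(\alpha(x),\phi_x(t))$.
Their structure theorem \cite[Theorem 4.3]{LM2} says that the crossed
product of a minimal homeomorphism has tracial rank at most one, and is
an $A\T$-algebra, when every $\phi_x$ is a rotation.
Sun \cite{Su} obtained the same bound on the tracial rank for rotation
cocycles on $X\times\T^2$.

Such a system is called rigid if each invariant measure on $X$ has only one
invariant lift. A rigid minimal homeomorphism gives tracial rank zero
for any cocycle, by the theorem of Lin and Phillips \cite{LP}.
Lin, Liu and Wei \cite{LLW} have recently used this to extend the results of
\cite{LM2} on approximate $K$-conjugacy to all rigid systems on $X\times\T$.
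Without rigidity, the crossed products are now known to be classified by
the Elliott invariant \cite{TW,L4}, and this remains true for free minimal
actions of many amenable groups \cite{K,KS,DZ,KN}.
But a classifiable algebra need not have tracial rank at most one.
That depends on the pairing between the $K_0$-group and the traces,
as in Lin's work \cite{L3} on homeomorphisms of odd dimensional spheres.
For a general amenable group there is no usable description of the
$K_0$-group from which to compute the pairing.

In this paper, we first remove the assumption on the cocycle from the
structure theorem of Lin and Matui, and replace $\Z$ by a countable amenable
group $\Gamma$. Let $A$ be the crossed product of any free minimal action of
$\Gamma$ on $X\times\T$, and let $\JS$ be the Jiang--Su algebra.
We prove that $A\otimes\JS$ is an AH algebra with no dimension growth,
and so has tracial rank at most one (Theorem \ref{main} and
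Corollary \ref{circle}). Thus $A$ has tracial rank at most one exactly when it
is $\JS$-stable. We do not study $\JS$-stability here; it is known for all
elementary amenable groups and all groups of subexponential growth.
The theorem also holds when the circle is replaced by a rational
homology sphere and the cocycle is of class $C^1$, or by any closed connected
Riemannian manifold and the cocycle is isometric.
Some connected spaces, such as tori with minimal rotations, may take the
place of $X$.

The main point is that two invariant measures with the same image in the base
induce the same state on $K_0$ (Theorem \ref{pairing}).
For $\Z$ and the circle this amounts to the existence of the fibred
rotation number \cite{He}. Our proof does not compute the $K_0$-group.
We blow up the diagonal in the space of pairs of points lying in a common
fibre. The result has acyclic fibres over the original space, and hence the
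same rational $K$-theory, and it carries a lift of every joining of the two
measures. Blow-ups of the diagonal occur in the work of Gambaudo and Ghys
\cite{GG} on asymptotic linking, and the use of amenability to lift measures
to a sphere bundle is in the spirit of Hirsch and Thurston \cite{HT}.

The remaining sections show that hypotheses of this kind are needed.
Let $F$ be a closed connected manifold. We prove that all minimal
homeomorphisms of $X\times F$ give tracial rank at most one if and only if
$F=\T$ or $b_1(F)=0$ (Theorem \ref{Zcase}).
For even $n$, all free minimal $\Z^d$-actions on $X\times S^n$ give tracial
rank at most one if and only if $d<n$ (Theorem \ref{even}).
So the differentiability assumption for spheres cannot be dropped.
For continuous cocycles on $S^n$ with $n\geq3$ odd, we settle only the
actions of $\Z^d$ with $d<n$.

\section{Preliminaries}

In what follows $X$ is the Cantor set, $\T=\R/\Z$, and $\Gamma$ is a countable
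amenable group. The letter $F$ denotes a closed connected smooth manifold of
dimension $n\geq1$, with Betti numbers $b_j(F)$.
We write $H^*$ for \v Cech cohomology with rational coefficients, and call a
compact space \emph{acyclic} if it has the cohomology of a point.

A \emph{$\Gamma$-space} is a compact metrizable space $W$ with an action of
$\Gamma$ by homeomorphisms. Its crossed product is $C^*(W,\Gamma)$, and its
Choquet simplex of invariant probability measures is $M(W)$.
Each $\mu\in M(W)$ gives the trace
$\tau_\mu(\sum f_\gamma u_\gamma)=\int f_e\,d\mu$, and we use the same symbol
for the induced map on $K_0$. Put
\[ \rho_W:K_0(C^*(W,\Gamma))\to\Aff(M(W)),\qquad
\rho_W(a)(\mu)=\tau_\mu(a). \]
An equivariant continuous map $f:W'\to W$ induces
$f^*:C^*(W,\Gamma)\to C^*(W',\Gamma)$, and $\tau_\mu\circ f^*=\tau_{f_*\mu}$.
If $f$ is onto, then so is $f_*:M(W')\to M(W)$, by amenability.
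If the action is free and minimal, then $C^*(W,\Gamma)$ is simple and nuclear,
satisfies the UCT \cite{Tu}, and has no tracial states other than the
$\tau_\mu$.

\begin{df}
Let $H$ be one of the topological groups $\Homeo(F)$, $\Diff^1(F)$,
$\Diff^\infty(F)$, or $\Isom(F)$ for a Riemannian metric on $F$.
An equivariant map $\pi:W\to Z$ of $\Gamma$-spaces is an
\emph{$H$-extension with fibre $F$} if there is an atlas of local
trivializations $\pi^{-1}(U)\cong U\times F$ such that, between any two charts,
each $\gamma\in\Gamma$ has the form $(z,y)\mapsto(\gamma z,\phi(z)y)$ with
$\phi$ a continuous map into $H$.
It is \emph{rigid} if $\pi_*:M(W)\to M(Z)$ is injective.
\end{df}

The connected components of $X\times F$ are the sets $\{x\}\times F$.
Hence every action on $X\times F$ is a $\Homeo(F)$-extension of an action on
$X$. We say that its cocycle is \emph{of class $C^1$}, or \emph{smooth}, if it
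is a $\Diff^1(F)$-extension, or a $\Diff^\infty(F)$-extension, in the product
chart.

We shall quote three theorems. The first combines the Baum--Connes conjecture
for amenable groups \cite{HK} with the going-down principle \cite{CEO,MN}.

\begin{thm}\label{down}
Let $\psi:D_1\to D_2$ be an equivariant homomorphism of separable
$\Gamma$-\CA s. If $\psi$ induces an isomorphism
$K_*(D_1\rtimes\Lambda)\to K_*(D_2\rtimes\Lambda)$ for each finite subgroup
$\Lambda\subset\Gamma$, then it induces an isomorphism
$K_*(D_1\rtimes\Gamma)\to K_*(D_2\rtimes\Gamma)$.
\end{thm}

Let $A$ be a unital simple separable nuclear infinite dimensional \CA\ with
nonempty tracial state space $T(A)$. We denote its tracial rank by $TR(A)$ and
the state space of its ordered $K_0$-group by $S(K_0(A))$.
The map $T(A)\to S(K_0(A))$ is onto \cite{BR,Ha}.
The algebra $B=A\otimes\JS$ has the same $K$-groups, traces and pairing as $A$.
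A nonzero element of $K_0(B)$ is positive exactly when it is strictly positive
on $T(B)$, and $B$ has real rank zero exactly when $K_0(B)$ has dense image in
$\Aff(T(B))$ \cite{R}.
If $TR(A)\leq1$, then $K_0(A)$ has the Riesz interpolation property \cite{L1}.
This property implies that $S(K_0(A))$ is a Choquet simplex \cite{Go}.

The second theorem combines the classification theorem (see \cite{GLN} and
\cite[Theorem A]{CGSTW}) with Villadsen's description of the range of the
invariant \cite{V1,V2}.

\begin{thm}\label{class}
Let $B$ be as above and satisfy the UCT. Suppose that $K_0(B)$ has the Riesz
interpolation property and is not cyclic modulo torsion, and that
$T(B)\to S(K_0(B))$ sends extreme points to extreme points.
Then $B$ is an AH algebra with no dimension growth.
If $K_0(B)$ and $K_1(B)$ are also torsion free, then $B$ is an $A\T$-algebra.
\end{thm}

For algebras $A$ as above that satisfy the UCT, being AH with no dimension
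growth is equivalent to $TR(A)\leq1$ \cite{L2}, and it implies $\JS$-stability
\cite{W}. Such an AH algebra has tracial rank zero if and only if it has real
rank zero \cite{L1}.

The third theorem concerns $\Gamma=\Z^d$. The mapping torus $\widetilde W$ of a
$\Z^d$-space $W$ is the quotient of $W\times\R^d$ by
$(w,t+k)\sim(k\cdot w,t)$, $k\in\Z^d$. An equivariant map $f$ induces a map
$\tilde f$ of mapping tori. Each $\mu\in M(W)$ defines the Ruelle--Sullivan
functional $C_\mu:H^d(\widetilde W)\to\R$; see \cite{MS,KP}.
It satisfies $C_\mu\circ\tilde f^*=C_{f_*\mu}$.
If $o\in H^d(\T^d)$ is the orientation class and $\theta:\widetilde W\to\T^d$
is continuous, with continuous derivatives of all orders in $t$, then
\begin{equation}\label{RS}
C_\mu(\theta^*o)=\int_W\int_{[0,1]^d}
\det\frac{\partial\theta}{\partial t}(w,t)\,dt\,d\mu(w).
\end{equation}

\begin{thm}[\cite{C1,C2,MS}]\label{index}
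For every $\Z^d$-space $W$ there is a surjective linear map
$c:K_0(C^*(W,\Z^d))\otimes\Q\to H^d(\widetilde W)$ such that
$\tau_\mu=C_\mu\circ c$ for all $\mu\in M(W)$.
\end{thm}

This is Connes' measured index theorem. Up to sign, $c$ is the Thom
isomorphism onto $K^d(\widetilde W)\otimes\Q$ followed by the degree $d$ part of
the Chern character.

\section{Invariant measures and the $K_0$-group}

\begin{df}\label{adm}
An $H$-extension with fibre $F$ is \emph{admissible} in each of the following
cases.
\begin{enumerate}
\item[(a)] $F=\T$ and $H=\Homeo(\T)$.
\item[(b)] $H^*(F)\cong H^*(S^n)$ and $H=\Diff^1(F)$.
\item[(c)] $F$ is Riemannian and $H=\Isom(F)$.
\item[(d)] $F$ is acyclic and $H=\Homeo(F)$.
\item[(e)] $\Gamma=\Z^d$, $b_1(F)=\dots=b_d(F)=0$ and $H=\Homeo(F)$.
\end{enumerate}
\end{df}

We will show that, for an admissible extension, the $K_0$-group does not
distinguish between the lifts of a measure on the base.

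\begin{lem}\label{acyclic}
Let $p:E\to W$ be an equivariant continuous surjection of $\Gamma$-spaces
with acyclic fibres. Suppose that the action on $W$ is free. Then
\[ p^*:K_*(C^*(W,\Gamma))\otimes\Q\to K_*(C^*(E,\Gamma))\otimes\Q \]
is an isomorphism.
\end{lem}

\begin{proof}
Let $Q$ be the UHF algebra with $K_0(Q)=\Q$, with the trivial action, and let
$\Lambda\subset\Gamma$ be a finite subgroup. It acts freely on $W$ and on $E$.
Therefore $K_*((C(W)\otimes Q)\rtimes\Lambda)$ is naturally isomorphic to
$K^*(W/\Lambda)\otimes\Q$, which the Chern character identifies with
$H^*(W/\Lambda)$. The same holds for $E$.
By freeness, each fibre of $E/\Lambda\to W/\Lambda$ is homeomorphic to a fibre
of $p$. The Vietoris--Begle theorem \cite[6.9.15]{Sp} shows that this map is an
isomorphism on $H^*$. Now apply Theorem \ref{down} to
$C(W)\otimes Q\to C(E)\otimes Q$.
\end{proof}

\begin{lem}\label{blowup}
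In the cases {\rm(a)--(d)} there exist a compact metrizable space $P$ with a
continuous action of $H$, and a continuous $H$-equivariant surjection
$(p_1,p_2):P\to F\times F$, such that the fibres of $p_1$ are acyclic.
\end{lem}

\begin{proof}
(a) Let $P$ be the quotient of $\{(s,t)\in\R^2:s\leq t\leq s+1\}$ by the
translation $(s,t)\mapsto(s+1,t+1)$, and let $p_1,p_2$ be the coordinates
modulo $1$. Given $f\in\Homeo(\T)$, choose a lift $\bar f:\R\to\R$.
Let $f$ send $(s,t)$ to $(\bar f(s),\bar f(t))$ if it preserves the
orientation, and to $(\bar f(s),\bar f(t)+1)$ if it does not.
This is independent of the lift and defines a continuous action.
The fibres of $p_1$ are intervals.

(b) Let $P$ be obtained from $F\times F$ by replacing the diagonal with the
bundle of tangent rays. If $U\subset\R^n$ is a convex chart, the part of $P$
over $U\times U$ is
\[ \{(y,v,r)\in U\times S^{n-1}\times[0,\infty):y+rv\in U\}, \]
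with $p_1=y$ and $p_2=y+rv$. Let $f$ be a $C^1$ diffeomorphism, read in such
charts. Near the diagonal and for $r>0$, the map $f\times f$ is given by
\[ (y,v,r)\mapsto\Bigl(f(y),\frac{v'}{|v'|},r|v'|\Bigr),\qquad
v'=\int_0^1Df(y+srv)v\,ds. \]
At $r=0$ we have $v'=Df(y)v\neq0$. So the formula extends to $r=0$, and it is
jointly continuous in $(y,v,r)$ and in $f$ for the $C^1$ topology.
This shows that the charts fit together and that $\Diff^1(F)$ acts
continuously on $P$. A fibre of $p_1$ is homeomorphic to $F$ with an open ball
removed, which is acyclic because $H^*(F)\cong H^*(S^n)$.

(c) Let $P$ consist of the tangent vectors whose length is at most the diameter
of $F$. Let $p_1$ be the bundle projection and $p_2$ the exponential map.

(d) Take $P=F\times F$.
\end{proof}

\begin{thm}\label{pairing}
Let $\pi:W\to Z$ be an admissible extension, and suppose that the action on $W$
is free. If $\mu,\mu'\in M(W)$ satisfy $\pi_*\mu=\pi_*\mu'$, then $\tau_\mu$
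and $\tau_{\mu'}$ agree on $K_0(C^*(W,\Gamma))$.
\end{thm}

\begin{proof}
Consider first the cases (a)--(d), and take $P$ from Lemma \ref{blowup}.
The transition maps of $W$ and the maps by which $\Gamma$ acts take their values
in $H$. Letting them act on $P$ in place of $F$, we obtain a $\Gamma$-space $E$
which is a bundle over $Z$ with fibre $P$, and an equivariant surjection
\[ (p_1,p_2):E\to W\times_ZW=\{(w,w'):\pi(w)=\pi(w')\} \]
such that $p_1:E\to W$ has acyclic fibres.

Let $a\in K_0(C^*(W,\Gamma))$. By Lemma \ref{acyclic} there is
$b\in K_0(C^*(W,\Gamma))\otimes\Q$ with $p_2^*a=p_1^*b$ in rational $K$-theory.
Note that $b$ does not depend on the measures.

The relatively independent product of $\mu$ and $\mu'$ over $\pi_*\mu$ is a
probability measure on $W\times_ZW$, and it lifts to a probability measure on
$E$. Hence the set of probability measures $\lambda$ on $E$ with
$p_{1*}\lambda=\mu$ and $p_{2*}\lambda=\mu'$ is nonempty. This set is compact,
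convex and $\Gamma$-invariant. Since $\Gamma$ is amenable, it contains an
invariant measure $\lambda$. Then
\[ \tau_{\mu'}(a)=\tau_\lambda(p_2^*a)=\tau_\lambda(p_1^*b)=\tau_\mu(b). \]
The same argument applies to the pair $(\mu,\mu)$ and gives
$\tau_\mu(a)=\tau_\mu(b)$. Thus $\tau_\mu(a)=\tau_{\mu'}(a)$.

In the case (e), the fibres of $\tilde\pi:\widetilde W\to\widetilde Z$ are
copies of $F$, whose reduced cohomology vanishes up to degree $d$.
By the Vietoris--Begle theorem,
$\tilde\pi^*:H^d(\widetilde Z)\to H^d(\widetilde W)$ is an isomorphism.
Since $C_\mu\circ\tilde\pi^*=C_{\pi_*\mu}=C_{\mu'}\circ\tilde\pi^*$, we get
$C_\mu=C_{\mu'}$, and Theorem \ref{index} finishes the proof.
\end{proof}

\section{Tracial rank}

A free action on $X\times F$ need not be free on $X$. We therefore include the
proof of the following standard lemma, which does not use freeness.

\begin{lem}\label{dense}
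If $\Gamma$ acts minimally on the Cantor set $X$, then the range of $\rho_X$ is
dense in $\Aff(M(X))$.
\end{lem}

\begin{proof}
For $f\in C(X,\R)$ put $\hat f(\nu)=\int f\,d\nu$. Let $D$ be the closure of
$\{\hat f:f\in C(X,\Z)\}$. The real span of $D$ is dense in $\Aff(M(X))$.
So it suffices to prove that $\frac12\hat1_U\in D$ for every clopen set $U$,
since then the closed group $D$ is a real vector space.

Enumerate as $(\gamma_j,O_j)$, $j\geq1$, the pairs consisting of
$\gamma\in\Gamma$ and a clopen set $O$ with $O\cap\gamma O=\emptyset$.
Put $U_0=U$ and
\[ V_j=O_j\cap U_{j-1}\cap\gamma_j^{-1}U_{j-1},\qquad
U_j=U_{j-1}\setminus(V_j\cup\gamma_jV_j). \]
The set $U_\infty=\bigcap_jU_j$ meets each orbit at most once.
Fix an enumeration of $\Gamma$. Since the orbits are infinite, we can send
$x\in U_\infty$ to the $k$-th distinct point of its orbit, for each $k$.
This gives infinitely many disjoint Borel sets, each equidecomposable with
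$U_\infty$. Hence $\nu(U_\infty)=0$ for every $\nu\in M(X)$.
By Dini's theorem $\hat1_{U_j}\to0$ uniformly. As
$\hat1_U=\hat1_{U_j}+2\sum_{i\leq j}\hat1_{V_i}$, the claim follows.
\end{proof}

\begin{thm}\label{main}
Let $\pi:W\to Z$ be an admissible extension such that the action on $W$ is free
and minimal. Suppose that $Z$ is the Cantor set or, more generally, that
$\rho_Z$ has dense range. Put $A=C^*(W,\Gamma)$ and $B=A\otimes\JS$.
\begin{enumerate}
\item $B$ is a simple AH algebra with no dimension growth, $TR(B)\leq1$, and
$S(K_0(B))$ is affinely homeomorphic to $M(Z)$.
\item $TR(B)=0$ if and only if the extension is rigid.
\item $B$ is an $A\T$-algebra if and only if $K_0(A)$ and $K_1(A)$ are torsion
free.
\item $TR(A)\leq1$ if and only if $A\cong B$. This holds whenever $Z$ is finite
dimensional and $\Gamma$ is elementary amenable or locally of subexponential
growth.
\end{enumerate}
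\end{thm}

\begin{proof}
Identify $K_*(B)$ with $K_*(A)$ and $T(B)$ with $M(W)$.
The map $\pi_*:M(W)\to M(Z)$ is a continuous affine surjection. So
$\Aff(M(Z))$ is the closed subspace of $\Aff(M(W))$ formed by the functions that
are constant on the fibres of $\pi_*$. By Theorem \ref{pairing}, the range of
$\rho_W$ lies in this subspace. It contains the range of $\rho_Z$, and so, by
Lemma \ref{dense} or by hypothesis,
\begin{equation}\label{closure}
\overline{\rho_W(K_0(B))}=\Aff(M(Z)).
\end{equation}
In particular, two traces give the same state on $K_0(B)$ if and only if they
have the same image in $M(Z)$. Thus $S(K_0(B))\cong M(Z)$, and the map
$T(B)\to S(K_0(B))$ becomes $\pi_*$. It sends extreme points to extreme points,
because a factor of an ergodic measure is ergodic.
It is also clear from \eqref{closure} that $K_0(B)$ is not cyclic modulo torsion.

To check interpolation, let $a_1,a_2\leq b_1,b_2$ in $K_0(B)$.
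If $a_i=b_j$ for some $i,j$, this element interpolates.
Otherwise $\rho_W(a_i)+\delta\leq\rho_W(b_j)-\delta$ for some $\delta>0$ and all
$i,j$. Since $M(Z)$ is a Choquet simplex, there is $f\in\Aff(M(Z))$ with
\[ \rho_W(a_i)+\delta\leq f\leq\rho_W(b_j)-\delta\qquad(i,j=1,2). \]
By \eqref{closure} there is $a\in K_0(B)$ with $\|\rho_W(a)-f\|<\delta$, and
then $a_i\leq a\leq b_j$.

Theorem \ref{class} now gives (1) and the ``if'' part of (3). The other part of
(3) holds because every $A\T$-algebra has torsion free $K$-groups.
By \eqref{closure}, $B$ has real rank zero if and only if
$\Aff(M(Z))=\Aff(M(W))$, that is, $\pi_*$ is injective. This proves (2).

If $TR(A)\leq1$, then $A$ is $\JS$-stable, as recalled in Section 2, and the
converse follows from (1). For the groups named in (4), free actions on finite
dimensional spaces are almost finite \cite{KN,DZ,KS}, and the crossed product of
a free minimal almost finite action is $\JS$-stable \cite{K}.
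\end{proof}

\begin{cor}\label{circle}
Let $\Gamma$ act freely and minimally on $X\times S^n$, with a cocycle of class
$C^1$ if $n\geq2$, and let $A$ be the crossed product.
Then $TR(A\otimes\JS)\leq1$. If $\Gamma$ is elementary amenable or locally of
subexponential growth, then $TR(A)=0$ when the action is rigid and $TR(A)=1$
when it is not.
\end{cor}

Following \cite{LM1}, a homeomorphism $(x,t)\mapsto(\alpha(x),\phi_x(t))$ of
$X\times\T$ is called orientation preserving if the function $X\to\Z_2$ which
records the orientation of $\phi_x$ is a continuous coboundary for $\alpha$.

\begin{cor}
The crossed product of every minimal homeomorphism of $X\times\T$ has tracial
rank at most one. It is an $A\T$-algebra if and only if the homeomorphism is
orientation preserving.
\end{cor}

\begin{proof}
By Lemmas 2.4 and 2.5 of \cite{LM1} and the remark following them, the
$K$-groups are torsion free in the orientation preserving case, and $K_1$
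contains $\Z_2$ in the other case. Apply Theorem \ref{main}.
\end{proof}

\section{Failure of the Riesz property}

In this section $\Gamma=\Z^d$, and we assume that $b_j(F)=0$ for $0<j<d$.
We construct minimal actions on $W=X\times F$ for which the state space of $K_0$
is not a simplex. Let us say that two invariant measures are \emph{separated}
if their traces differ on $K_0$.

\begin{lem}\label{square}
Let $\Z^d$ act freely and minimally on $W$, with crossed product $A$.
Suppose that $r>b_d(F)$ and that $\nu_1,\dots,\nu_r\in M(X)$ are distinct
ergodic measures, each $\nu_j$ having two separated lifts $\mu_j,\mu_j'\in M(W)$.
Then $S(K_0(A))$ is not a Choquet simplex.
\end{lem}

\begin{proof}
Consider the Leray spectral sequence of the bundle
$\tilde\pi:\widetilde W\to\widetilde X$. Its rows $1,\dots,d-1$ vanish.
Hence the cokernel of $\tilde\pi^*:H^d(\widetilde X)\to H^d(\widetilde W)$ embeds
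in the space of global sections of a locally constant sheaf on $\widetilde X$
with stalk $H^d(F)$. By minimality $\widetilde X$ is connected, so the cokernel
has dimension at most $b_d(F)$. The $r$ functionals $C_{\mu_j}-C_{\mu_j'}$ factor
through the cokernel, and are therefore linearly dependent over $\R$.

Let $s_j\neq s_j'$ be the states on $K_0(A)$ given by $\mu_j$ and $\mu_j'$.
By Theorem \ref{index}, after interchanging $s_j$ and $s_j'$ for some $j$, we have
\[ \sum_j\lambda_js_j=\sum_j\lambda_js_j' \]
with $\lambda_j\geq0$ not all zero. Suppose that $S(K_0(A))$ is a simplex.
Riesz decomposition in the cone over it gives positive functionals $t_{ij}$ with
$\lambda_is_i=\sum_jt_{ij}$ and $\lambda_js_j'=\sum_it_{ij}$.
On the classes of clopen subsets of $X$, the functional $t_{ij}$ defines an
invariant measure dominated by both $\lambda_i\nu_i$ and $\lambda_j\nu_j$.
For $i\neq j$ this measure is zero, so $t_{ij}([1])=0$ and $t_{ij}=0$.
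Hence $\lambda_js_j=t_{jj}=\lambda_js_j'$ for all $j$, a contradiction.
\end{proof}

\begin{lem}\label{open}
Let $h^{(k)}$ be $\Z^d$-actions on $W$ whose generators converge in $\Homeo(W)$
to those of an action $h$. Let $\mu_k\to\mu$ and $\mu_k'\to\mu'$ weakly, where
$\mu_k,\mu_k'$ are $h^{(k)}$-invariant. If $\mu$ and $\mu'$ are separated for $h$,
then $\mu_k$ and $\mu_k'$ are separated for $h^{(k)}$ when $k$ is large.
\end{lem}

\begin{proof}
Let $A$ and $A_k$ be the crossed products. The universal property gives a unital
homomorphism $\psi:A\to\prod A_k/\bigoplus A_k$ which sends $fu_\gamma$ to the
class of $(fu_\gamma)_k$. If $(a_k)_k$ represents $\psi(a)$, then
$\tau_{\mu_k}(a_k)\to\tau_\mu(a)$. Indeed, this is clear for finite sums
$a=\sum f_\gamma u_\gamma$, and it follows for all $a$ by density.
The same holds for $\mu'$. Now take a projection $e$ in a matrix algebra over $A$
with $\tau_\mu(e)\neq\tau_{\mu'}(e)$, and represent $\psi(e)$ by a sequence of
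projections.
\end{proof}

Let $H$ be $\Homeo(F)$ or $\Diff^\infty(F)$, and fix compatible metrics on $H$
and $F$. Let $g_1,\dots,g_d\in H$ commute, and write
$g^a=g_1^{a_1}\cdots g_d^{a_d}$ for $a\in\Z^d$. Fix $r>b_d(F)$.
We build a Cantor system adapted to these data.

Take the alphabet $I=\{\pm1,\dots,\pm r\}$. For $m\geq1$ and $j\in I$ define
words by
\[ w_{1,j}=j,\qquad z_m=\prod_{j\in I}w_{m,j},\qquad
w_{m+1,j}=z_m^{L_m}w_{m,j}^{N_m}, \]
where the product is concatenation in a fixed order. The positive integers
$L_m,N_m$ are chosen as follows. Let $\ell$ be the length of $z_m$ and put
$K=\{g^a:\|a\|_\infty\leq\ell\}$.

The path component of the identity in $H$ is transitive on $F$. So for each
nonempty open set $O\subset F$, there are finitely many of its elements $f$ such
that the sets $f^{-1}(O)$ cover $F$. Do this for finitely many small balls $O$
covering $F$, take a path from the identity through all the elements so obtained,
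and compose it with a bump function on $\R^d$. We get a continuous map
$\Phi_m:\R^d\to H$, equal to the identity outside a compact subset of $(0,1)^d$,
such that $\{f\Phi_m(t)y:t\in\R^d\}$ is $1/m$-dense in $F$ for all $f\in K$ and
$y\in F$. By uniform continuity we can choose $L=L_m$ so large that, with
$\Psi_m(k)=\Phi_m(k/(L\ell))$, the following hold for all $f,f'\in K$.
\begin{enumerate}
\item[(i)] $\dist(f'\Psi_m(k+e_i)\Psi_m(k)^{-1}f^{-1},\,f'f^{-1})<1/m$ for all
$k\in\Z^d$ and $1\leq i\leq d$.
\item[(ii)] For each $y\in F$ and each coset $C$ of $\ell\Z^d$ in $\Z^d$, the set
$\{f\Psi_m(k)y:k\in C\cap[0,L\ell)^d\}$ is $2/m$-dense in $F$.
\end{enumerate}
Finally choose $N_m\geq2^{m+2}\cdot2rL_m$.

Let $Y\subset I^\Z$ consist of the sequences each of whose finite subwords occurs
in some $z_m$. Every word of level greater than $m$ is a concatenation of words
$w_{m+1,j}$, and each of these contains $z_m$. So the shift on $Y$ is minimal.
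The frequency of the letter $j$ in $w_{m,j}$ is at least
$1-\sum_{k\geq1}2^{-k-2}=3/4$. Hence there is an ergodic measure $\eta_j$ on $Y$
for which this letter has probability at least $3/4$. These measures are
distinct, so $Y$ is infinite, and it is a Cantor set.
Let $s:Y\to\{\pm1\}$ be the sign of the letter at the origin. Then
\begin{equation}\label{drift}
\int s\,d\eta_j\geq\frac12\qquad(j=1,\dots,r).
\end{equation}
On the other hand, by induction on $m$, the sums of the signs in $w_{m,j}$ and
$w_{m,-j}$ are opposite, and the sum of the signs in $z_m$ is zero.

Put $X=Y^d$, and let $T_i$ be the shift in the $i$-th factor. The resulting action
$T$ of $\Z^d$ is free and minimal, and the measures $\nu_j=\eta_j^{\otimes d}$,
$j=1,\dots,r$, are ergodic and distinct. Define an action $h_0$ on $W=X\times F$
by letting the $i$-th generator be
\[ (x,y)\mapsto(T_ix,\,g_i^{s(x_i)}y),\qquad x=(x_1,\dots,x_d). \]
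We let $\omega\in C(X,H)$ act on $W$ by $(x,y)\mapsto(x,\omega(x)y)$.
An action over $T$ whose generators are $(x,y)\mapsto(T_ix,\phi_i(x)y)$ is
regarded as the point $(\phi_i)_i$ of the Polish space $C(X,H)^d$.

\begin{lem}\label{perturb}
There exist $\omega_m\in C(X,H)$ with the following properties.
\begin{enumerate}
\item $\nu_j(\{x:\omega_m(x)\neq\id\})<1/m$ for $j=1,\dots,r$.
\item $\omega_mh_0\omega_m^{-1}\to h_0$.
\item For each nonempty open set $O\subset W$ and all large $m$, every orbit of
$\omega_mh_0\omega_m^{-1}$ meets $O$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $m$, keep the notation $\ell$ and $L$, and put $R=\Z^d\cap[0,L\ell]^d$.
Choose a nonempty clopen set $V\subset X$ such that each coordinate $x_i$ of each
$x\in V$ reads $z_m^L$ on $[0,L\ell)$. By shrinking $V$, we may assume that the
sets $T^kV$, $k\in R$, are disjoint and that their union has $\nu_j$-measure less
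than $1/m$ for all $j$.

For $k\in R$ let $a(k)_i$ be the sum of the signs of the first $k_i$ letters of
$z_m^L$. Since the signs in $z_m$ add up to zero, $a(k)$ depends only on $k$
modulo $\ell\Z^d$, and $g^{a(k)}\in K$. Put
\[ \omega_m(T^kx)=g^{a(k)}\Psi_m(k)g^{-a(k)}\qquad(x\in V,\ k\in R), \]
and $\omega_m=\id$ elsewhere. Then (1) holds.

If $x\in V$ and $k,k+e_i\in R$, then the $i$-th generator of $h_0$ acts on the
fibre over $T^kx$ by $g^{a(k+e_i)}g^{-a(k)}$, and that of
$\omega_mh_0\omega_m^{-1}$ acts by
\[ g^{a(k+e_i)}\Psi_m(k+e_i)\Psi_m(k)^{-1}g^{-a(k)}. \]
By (i) these are within $1/m$ of each other. At every other point $x'\in X$ we have
$\omega_m(x')=\omega_m(T_ix')=\id$, because $\Psi_m$ is the identity on the
boundary of $R$. This proves (2).

For (3), we may assume that $O=U_1\times\dots\times U_d\times O'$, where each $U_i$
is a cylinder centred at the origin. When $m$ is large, the words defining the
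$U_i$ occur in $z_m$. Then there is a coset $C$ of $\ell\Z^d$ such that
$T^kV\subset U_1\times\dots\times U_d$ for all $k\in C\cap[0,L\ell)^d$.
Every orbit of $\omega_mh_0\omega_m^{-1}$ contains a point $(x,y)$ with $x\in V$,
and hence all the points
\[ (T^kx,\,g^{a(k)}\Psi_m(k)y),\qquad k\in C\cap[0,L\ell)^d. \]
Here $g^{a(k)}$ does not depend on $k$. By (ii), one of these points is in $O$ as
soon as $O'$ contains a ball of radius greater than $2/m$.
\end{proof}

The maps $g_i$ make $F$ a $\Z^d$-space. A fixed point $p\in F$ gives a section
$\sigma_p:\T^d\to\widetilde F$ of its mapping torus, namely $\sigma_p(t)=(p,t)$.

\begin{thm}\label{bad}
Suppose that $b_j(F)=0$ for $0<j<d$. Suppose that there are commuting
$g_1,\dots,g_d\in H$ with common fixed points $p,q$ such that
$\sigma_p^*\neq\sigma_q^*$ on $H^d(\widetilde F)$.
Then for every $d'\geq d$ there is a free minimal action of $\Z^{d'}$ on
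$X\times F$, with cocycle in $H$, whose crossed product $A$ has the property that
$S(K_0(A))$ is not a Choquet simplex.
In particular $K_0(A)$ does not have the Riesz interpolation property, and
$TR(A)>1$.
\end{thm}

\begin{proof}
Assume first that $d'=d$. The measures $\mu_j=\nu_j\times\delta_p$ and
$\mu_j'=\nu_j\times\delta_q$ are $h_0$-invariant. We claim that they are separated.
Take a smooth function $\chi:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near
$1$. For $t\in[0,1]^d$ put
\[ \theta(x,t)=(s(x_1)\chi(t_1),\dots,s(x_d)\chi(t_d)),\qquad
\Theta(x,y,t)=(y,\theta(x,t)). \]
By the definition of $h_0$, these formulas define continuous maps
$\theta:\widetilde X\to\T^d$ and $\Theta:\widetilde W\to\widetilde F$.
On the mapping torus of $X\times\{p\}$, the map $\Theta$ is $\sigma_p\circ\theta$,
and likewise for $q$. Choose $u\in H^d(\widetilde F)$ with $\sigma_p^*u=c_po$,
$\sigma_q^*u=c_qo$ and $c_p\neq c_q$. By \eqref{RS} and \eqref{drift},
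\[ (C_{\mu_j}-C_{\mu_j'})(\Theta^*u)=(c_p-c_q)\,C_{\nu_j}(\theta^*o)
=(c_p-c_q)\Bigl(\int s\,d\eta_j\Bigr)^d\neq0. \]
The claim follows from Theorem \ref{index}.

To obtain a minimal action, we use the category argument of Fathi and Herman
\cite{FH} and Glasner and Weiss \cite{GW}, carrying the measures along.
Let $\mathcal P$ be the space of probability measures on $W$. The group $C(X,H)$
acts by homeomorphisms on $C(X,H)^d\times\mathcal P^{2r}$, by conjugating the
generators and pushing the measures forward. Let $\mathcal O$ be the closure of the
orbit of
\[ \xi_0=(h_0,\mu_1,\mu_1',\dots,\mu_r,\mu_r'). \]
It is a Polish space. Each of its points consists of a $\Z^d$-action over $T$
together with two invariant lifts of each $\nu_j$, since these conditions are
closed.

For a nonempty open set $O\subset W$, let $\mathcal O_O$ be the set of points of
$\mathcal O$ for which every orbit of the action meets $O$. By compactness of $W$,
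this set is open in $\mathcal O$. By Lemma \ref{perturb}, $\omega_m\xi_0\to\xi_0$,
and $\xi_0$ is in the closure of $\mathcal O_O$ for every $O$.
As $\omega\mathcal O_{\omega^{-1}O}=\mathcal O_O$, the closure of $\mathcal O_O$
contains the whole orbit of $\xi_0$. Hence $\mathcal O_O$ is dense.
Letting $O$ run through a countable base, we see that the points whose action is
minimal are dense in $\mathcal O$. By Lemma \ref{open}, at such a point close enough
to $\xi_0$, all $r$ pairs of measures are still separated. The action is free because
$T$ is free. So Lemma \ref{square} applies to its crossed product $A$.

For $d'>d$, take the product of this system with $d'-d$ odometers, each acted on by
its own copy of $\Z$. The crossed product is $A\otimes D$, where $D$ is a tensor
product of Bunce--Deddens algebras. The algebra $D$ has a unique trace $\tau_D$ and
torsion free $K$-groups. The traces of $A\otimes D$ are the $\tau\otimes\tau_D$ with
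$\tau\in T(A)$, and
\[ K_0(A\otimes D)=(K_0(A)\otimes K_0(D))\oplus(K_1(A)\otimes K_1(D)). \]
All traces vanish on the second summand, which is generated by images of the Bott
class of $C(\T^2)$. Hence $S(K_0(A\otimes D))\cong S(K_0(A))$.
\end{proof}

\section{Examples}

We give two families of actions to which Theorem \ref{bad} applies, and deduce the
converses of Theorem \ref{main} announced in the introduction. We end with an example
over a connected base.

\begin{exm}\label{twist}
Suppose that $n>d$ and that $F$ contains a smoothly embedded copy of
$\T^d\times D^{n-d}$ whose core $\T^d\times\{0\}$ is nonzero in rational homology.
Choose a smooth function $\beta$ on the disc $D^{n-d}$ which vanishes near the
boundary and has $\beta(0)=1$. For $t\in\R^d$ put
\[ g^t(u,v)=(u+\beta(v)t,\,v), \]
and extend $g^t$ by the identity to $F$. This is a smooth action of $\R^d$, which we
restrict to $\Z^d$. A point $p$ of the core and a point $q$ on the boundary of the tube
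are fixed by $\Z^d$. The map $(y,t)\mapsto g^ty$ is well defined from $\widetilde F$ to
$F$. Its composition with $\sigma_p$ parametrizes the core, and its composition with
$\sigma_q$ is constant. Hence $\sigma_p^*\neq\sigma_q^*$ on $H^d(\widetilde F)$.
\end{exm}

\begin{thm}\label{Zcase}
For a closed connected manifold $F$ the following are equivalent.
\begin{enumerate}
\item The crossed product of every minimal homeomorphism of $X\times F$ has tracial
rank at most one.
\item The same holds for every minimal homeomorphism with smooth cocycle.
\item $F=\T$ or $b_1(F)=0$.
\end{enumerate}
If $\dim F\leq3$, they are also equivalent to the following.
\begin{enumerate}
\item[4.] $TR(C^*(X\times F,\Gamma)\otimes\JS)\leq1$ for every free minimal action of
a countable amenable group $\Gamma$ with cocycle of class $C^1$.
\end{enumerate}
\end{thm}

\begin{proof}
(3)$\Rightarrow$(1) follows from Theorem \ref{main} in the cases (a) and (e), and
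(1)$\Rightarrow$(2) is trivial.

(2)$\Rightarrow$(3). Suppose that $n\geq2$ and $b_1(F)>0$. By Theorem \ref{bad} and
Example \ref{twist} with $d=1$, it suffices to find an embedded circle with trivial
normal bundle which is nonzero in rational homology.
If $n\geq3$, run twice along a rationally nontrivial loop and put the result in general
position. The normal bundle is then orientable, hence trivial.
If $F$ is an orientable surface, take a nonseparating simple closed curve.
If $F$ is a nonorientable surface, it has at least two crosscaps, and we take the
boundary of one of them.

Finally, let $\dim F\leq3$ and $b_1(F)=0$. Then $F$ is $S^2$, the projective plane, or
a $3$-manifold, and in the last case the vanishing of the Euler characteristic makes $F$
a rational homology sphere. So (3)$\Rightarrow$(4) follows from the cases (a), (b) and
(d). Since the crossed products in (2) are $\JS$-stable, (4) implies (2).
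\end{proof}

\begin{exm}
Let $F$ be a product of at least two spheres, the smallest of dimension $d\geq1$.
Embed $\T^d$ in $\R^{d+1}\setminus\{0\}\cong S^d\times\R$ as a hypersurface surrounding
the origin. Its projection to $S^d$ has degree $\pm1$, and its normal bundle is trivial.
Since $S^d\times\R^{n-d}$ is an open subset of $F$, Example \ref{twist} and
Theorem \ref{bad} apply. Thus, even for smooth cocycles, Corollary \ref{circle} does not
extend to any product of two or more spheres.
\end{exm}

\begin{exm}\label{bestvina}
The following action of $\Z^2$ on the plane is a version of an example of Bestvina;
see \cite{Ca}. For $t\in\R$ define homeomorphisms of $\C$ fixing $0$ by
\[ g_1^t(z)=e^tz,\qquad g_2^t(z)=e^{2\pi it\log|z|}z. \]
We have $g_1^tg_2^{t'}g_1^{-t}=e^{-2\pi itt'}g_2^{t'}$, so $g_1=g_1^1$ and $g_2=g_2^1$
commute. In the coordinate $v=g_2^{t_2}g_1^{t_1}z$, the relation defining the mapping
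torus becomes
\[ (v,t+k)\sim(e^{-2\pi ik_2t_1}v,\,t),\qquad k\in\Z^2. \]
Hence the mapping torus is a complex line bundle $\mathcal L$ over $\T^2$ of degree
$\pm1$.

Let $n=2l$, and let $\Z^n$ act on $\C^l$ by the product of $l$ copies of this action.
It extends to $F=S^n=\C^l\cup\{\infty\}$, with fixed points $p=0$ and $q=\infty$.
The space $\widetilde F$ is the fibrewise one-point compactification of the vector
bundle $\mathcal L\times\dots\times\mathcal L$ over $\T^n$, whose Euler class is
$\pm o$. The Thom class gives $u\in H^n(\widetilde F)$ with $\sigma_p^*u=\pm o$ and
$\sigma_q^*u=0$.
\end{exm}

\begin{thm}\label{even}
Let $n\geq2$ be even and let $d\geq1$. The crossed products of all free minimal
$\Z^d$-actions on $X\times S^n$ have tracial rank at most one if and only if $d<n$.
For actions with cocycle of class $C^1$, the tracial rank is at most one for every $d$.
\end{thm}

\begin{proof}
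For $d\geq n$, apply Theorem \ref{bad} to Example \ref{bestvina}, with $H=\Homeo(S^n)$.
The other assertions follow from Theorem \ref{main} in the cases (e) and (b).
\end{proof}

\begin{rem}
Let $n\geq3$ be odd. Theorem \ref{main} covers cocycles of class $C^1$ on $X\times S^n$
for all $\Gamma$, and continuous cocycles for $\Z^d$ with $d<n$.
We do not know whether a continuous cocycle for $\Z^n$ can give tracial rank greater
than one.
\end{rem}

\begin{exm}
Let $Z$ be a torus with a minimal rotation. It is uniquely ergodic and has an
irrational rotation of the circle as a factor, so the range of $\rho_Z$ is dense in
$\R$. By Theorem \ref{main}, every minimal homeomorphism of a circle bundle over $Z$
which covers the rotation has a crossed product of tracial rank at most one.
The tracial rank is zero exactly when the homeomorphism is uniquely ergodic.
This includes all minimal homeomorphisms of $\T^2$ of the form
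$(x,t)\mapsto(x+\theta,\phi_x(t))$, for arbitrary circle homeomorphisms $\phi_x$
depending continuously on $x$.
\end{exm}

\end{document}
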